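\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}

\title{Artin groups in finite Iwahori--Hecke algebras: a uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{General introduction}

In this paper we compute the image of the derived subgroup of an Artin group in a semisimple Iwahori--Hecke algebra of characteristic $p$, by one argument valid for all finite irreducible Coxeter groups. The image is a direct product of finite classical groups (Theorem~\ref{main}).

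Type $A$ is due to Brunat, Magaard and Marin \cite{BM,BMM}. The other types are due to Esterle \cite{E1,E2}, who left one factor in type $H_4$ as a conjecture. These proofs, the only ones we know, proceed by induction on the rank, one representation and one configuration of fields at a time. They use a theorem of Guralnick and Saxl, and through it the classification of finite simple groups. They also use tables of maximal subgroups and, in the exceptional types, $W$-graphs and machine computations.

We need none of these tools. We first determine the algebraic group generated by the tori containing the Artin generators. We then show that a finite subgroup containing enough groups $1+kx$, with $x^2=0$, is the expected group of rational points. The only images computed directly are those of rank two. The conjectural factor comes out with the others. Several statements of \cite{E2} need correction, and Theorem~\ref{main} is the corrected form; the differences are listed in the Appendix.

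The first step has precedents in characteristic $0$. Representations on which a cocharacter has two weights were classified by Deligne and Serre \cite{De,Se}. Freedman, Larsen and Wang \cite{FLW} applied the analogous two-eigenvalue classification to braid groups; see also Kuperberg \cite{Ku}. Marin \cite{Ma} found the Zariski closures for generic parameters, including the role of exterior powers and of triality. The second step is a substitute, for square-zero elements and small $p$, for Nori's theorem \cite{No}. The idea of working with a quadratic element of minimal rank is Thompson's \cite{Th}, and minimal unipotent elements play a similar part in Larsen and Pink \cite{LP}.

\subsection{Outline of the paper}

Section 2 fixes the hypotheses and the results we quote. In Section 3 we find the factorizations between representations and state the main theorem. Section 4 proves surjectivity. Section 5 spells out the result type by type.

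\subsection{Notations}

We write $K=\overline{\F_p}$. Algebraic groups are in boldface and are identified with their $K$-points. If $\bG$ is defined over a finite field $k$, then $\bG(k)^+$ is the subgroup of $\bG(k)$ generated by its $p$-elements. The group $SU_N(q)$ is a subgroup of $SL_N(q^2)$, and $SO_N$ is connected also for $p=2$. Fundamental weights $\varpi_i$ and coweights $\varpi_i^\vee$ are numbered as in \cite{Bo}.

\section{Preliminaries}

\subsection{Definitions and first properties}

Let $(W,S)$ be a finite irreducible Coxeter system of rank at least $2$, let $A_W$ be its Artin group, and let $\mathcal A_W=[A_W,A_W]$. Choose $\alpha_s\in K^\times$, equal on conjugate generators. The algebra $\HH$ is the quotient of $K[A_W]$ by the relations $(T_s-\alpha_s)(T_s+1)=0$, and $G$ is the image of $\mathcal A_W$ in $\HH^\times$. The parameters are called $\alpha$ and, if there is a second one, $\beta$. In type $B_n$, $\beta$ belongs to the generator conjugate to no other. We assume:
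\begin{itemize}
\item[(H1)] $\HH$ is semisimple, and $p\neq2$ unless $W$ has type $A_n$, $B_n$ or $I_2(m)$.
\item[(H2)] No parameter has order $1$ or $2$. No parameter has order $3,4,5,6$ or $10$, except possibly $\beta$ in type $B_n$.
\end{itemize}
These conditions hold in the setting of \cite{E2}, except that $\alpha$ may there have order $10$ in types $D_4$ and $E_6$. Proposition~\ref{ten} covers that case.

A parabolic subalgebra $\HH_J$ is also semisimple. Indeed $\HH$ is free over $\HH_J$ and contains it as a bimodule summand. So each $\HH_J$-module is a summand of the restriction of its induced module, which is projective.

Put
\[
k=\F_p(\alpha_s+\alpha_s^{-1}:s\in S),\qquad q=|k|,\qquad \tau_s=\frac{T_s}{\alpha_s-1},\qquad e_s=\frac{T_s+1}{\alpha_s+1}.
\]
The order of $\alpha$ divides $q\pm1$, so $q\ge7$. The $e_s$ are idempotents. The $\tau_s$ satisfy the braid relations and
\[
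\tau_s^2=\tau_s+c_s,\qquad c_s=(\alpha_s+\alpha_s^{-1}-2)^{-1}\in k .
\]
They therefore generate a $k$-form $\HH_k$ of $\HH$, and $G$ is the derived subgroup of $\langle\tau_s:s\in S\rangle\subset\HH_k^\times$. Let $F$ be the Frobenius map of this form. It permutes the simple modules, raising the traces of elements of $\HH_k$ to the power $q$.

There is an anti-automorphism $*$ of $\HH_k$ with $\tau_s^*=1-\tau_s=-c_s\tau_s^{-1}$, so that $e_s^*=1-e_s$. Let $V^\vee$ be the dual of a module $V$ taken through $*$. Tits's deformation theorem \cite[7.4.6]{GP} labels the simple modules by the irreducible characters $\chi$ of $W$, and $\vee$ corresponds to $\chi\mapsto\chi\otimes\sgn$. For $V\simeq V^\vee$ we set
\[
\nu(V)=\frac1{|W|}\sum_{w\in W}\sgn(w)\chi(w^2)=\pm1 .
\]

\begin{Def}
A simple module is \emph{essential} if no two generators joined in the Coxeter graph commute on it. An essential module $U$ is a \emph{reflection module} if every $T_s$ has a one-dimensional eigenspace in $U$. An essential module is \emph{exterior} if, as a representation of $A_W$, it is the product of a linear character and $\Lambda^iU$, where $U$ is a reflection module and $2\le i\le\dim U-2$.
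\end{Def}

The Coxeter graph is a tree with at most one even edge. Let $I$ be that edge if it exists, and any edge otherwise. Two generators which are joined by an odd edge and commute on $V$ are equal on $V$. The generators of each adjacent edge then commute on $V$ as well. Hence a simple module is essential if and only if the two generators of $I$ do not commute on it. We get
\[
\HH_k=\HH_k^0\times R,
\]
where $\HH_k^0$ is the quotient in which these two generators commute, and the simple modules of $R_K=R\otimes K$ are the essential ones.

Let $G^0$ be the image of $\mathcal A_W$ in $\HH^0_k$. If $I$ is odd, then $G^0=1$. If $I$ is even, then $\HH^0$ is the Hecke algebra of the graph with $I$ erased. So $G^0$ is trivial except in type $B_n$, where it is the group $G$ of type $A_{n-1}$, and in type $F_4$, where it is the product of two groups $G$ of type $A_2$. Our theorem applies to these groups in turn.

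\begin{lemme}\label{forms}
Let $V\simeq V^\vee$ be essential of dimension $N>2$, with bilinear form $(\,,)$. The eigenspaces of each $T_s$ are totally isotropic of dimension $N/2$. If $p\ne2$, the form is symmetric for $\nu(V)=1$ and alternating for $\nu(V)=-1$. If $p=2$, it is the polar form of a quadratic form for which all these eigenspaces are totally singular.
\end{lemme}

\begin{proof}
The first claim follows from $e_s^*=1-e_s$. The form on the generic module, made primitive on a lattice, specializes to a nonzero form of the same symmetry both for $\HH$ and for $\mathbb CW$. In $\mathbb CW$ we have $w^*=\sgn(w)w^{-1}$, so the symmetry is given by $\nu(V)$.

Let $p=2$. Then $W$ has type $A$ or $B$. Its rank is at least $4$, since $N\ge4$. The quadratic form $Q_s(v)=(e_sv,v)$ has polar form $(\,,)$ and vanishes on both eigenspaces of $T_s$. Suppose $s$ and $t$ commute, and write $v=\sum v_{ij}$ with $e_sv_{ij}=iv_{ij}$ and $e_tv_{ij}=jv_{ij}$. Then
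\[
Q_s(v)=(v_{11},v_{00})+(v_{10},v_{01})=Q_t(v).
\]
The complement of a path with at least four vertices is connected, so all the $Q_s$ coincide.
\end{proof}

\subsection{Results from the literature}

We use the standard theory of reductive groups \cite{Ja,MT} and the following four facts.

\medskip\noindent\textbf{(D)} (Dickson, \cite[II.8.27]{Hu}.) Let $\Gamma\subset GL_2(K)$ be finite and irreducible, with projective image not dihedral, $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$. Then $[\Gamma,\Gamma]$ is conjugate to $SL_2(\ell)$, where $\ell$ is the field generated by the numbers $\tr(g)^2/\det g$, $g\in\Gamma$.

\medskip\noindent\textbf{(G)} (Goursat, \cite[\S5.2]{Ri}.) Let $\ell_i\subset K$ be finite fields with at least $7$ elements. A proper subgroup of $\prod SL_2(\ell_i)$ which maps onto each factor has two projections related by an isomorphism $PSL_2(\ell_i)\to PSL_2(\ell_j)$. Such an isomorphism is a field isomorphism followed by a conjugation in $GL_2(\ell_j)$.

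\medskip\noindent\textbf{(W)} (\cite[1.3.9]{De}, \cite{Se}.) In an irreducible root system, let $\lambda$ be a dominant weight and $\mu$ a dominant coweight with $\langle\lambda-w_0\lambda,\mu\rangle=1$. Then both are fundamental and, up to a diagram automorphism, one of the following holds.
\begin{itemize}
\item[(a)] The type is $A_m$, and $\lambda=\varpi_1$ or $\mu=\varpi_1^\vee$.
\item[(b)] The type is $C_m$ with $m\ge2$ or $D_m$ with $m\ge4$, and $(\lambda,\mu)=(\varpi_1,\varpi_m^\vee)$.
\item[(c)] The type is $B_m$ with $m\ge3$ or $D_m$ with $m\ge5$, and $(\lambda,\mu)=(\varpi_m,\varpi_1^\vee)$.
\end{itemize}
This is read from the plates of \cite{Bo}: each $\varpi_i-w_0\varpi_i$ has positive integer coefficients on the simple roots, and one looks for a coefficient $1$. All these $\lambda$ are minuscule, so the corresponding simple modules are the usual ones in every characteristic.

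\medskip\noindent\textbf{(BT)} (Borel and Tits, \cite[6.2]{BT}.) Let $\bQ^\pm$ be the unipotent radicals of opposite parabolic $k$-subgroups of a semisimple $k$-group. Then $\langle\bQ^+(k),\bQ^-(k)\rangle$ contains $\mathbf L(k)^+$ for every $k$-simple factor $\mathbf L$ on which $\bQ^+$ has a nontrivial component.

\section{Factorization of the image of the Artin group}

In this section we determine an algebraic group containing $G$. Of (H2) we use only that $\alpha_s^2\ne1$, and that $\alpha_s^4\ne1$ when $s$ lies on an edge labelled $3$.

\subsection{The algebraic group}

Let $\bT_s=K[T_s]^\times$. This torus is generated by the scalars and the cocharacter
\[
\mu_s(z)=ze_s+1-e_s,
\]
and $T_s=-\mu_s(-\alpha_s)$. The tori $\bT_s$ generate a closed connected $k$-subgroup $\bM$ of $\HH^\times$. It spans the semisimple algebra $\HH$, so it is reductive, and simple $\HH$-modules are simple for $[\bM,\bM]$. The element $g^*g$ is scalar for $g\in\bT_s$, so $V^\vee$ is the contragredient of $V$ for $[\bM,\bM]$.

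\begin{lemme}\label{onefactor}
Exactly one simple factor of $[\bM,\bM]$ acts nontrivially on an essential module $V$. For this factor, the highest weight of $V$ and the dominant conjugate of any $\mu_s$ form a pair as in {\rm(W)}. Two essential modules with the same factor and the same highest weight are isomorphic.
\end{lemme}

\begin{proof}
The weights of $\mu_s$ on $V$ are $0$ and $1$, and both occur. Taking components along the simple factors, we get $\sum_j\langle\lambda_j-w_0\lambda_j,\mu_{s,j}\rangle=1$. The terms are nonnegative integers, positive exactly when $\lambda_j\neq0$ and $\mu_{s,j}\neq0$. So exactly one factor $j(s)$ acts on $V$ and is not centralized by $\mu_s$. If $j(s)\ne j(t)$, then $T_s$ and $T_t$ commute on $V$. Hence $j(s)$ is independent of $s$. Any other factor acting on $V$ would be central in $\bM$, which is absurd.

Two modules as in the last claim differ by a character of $\bM$. This character is trivial on each $\mu_s$, because the weights are $0,1$ on both modules. So the $e_s$ act in the same way.
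\end{proof}

\subsection{Spin representations and triality}

\begin{lemme}\label{spin}
Suppose that the factor of an essential module $V$ acts as $\Spin(U)$ on a spin or half-spin module, with $\dim U\ge7$, and that every $\mu_s$ has type $\varpi_1^\vee$. Then $W$ has type $H_4$, $\dim U=8$, and the other half-spin module is also an $\HH$-module.
\end{lemme}

\begin{proof}
By hypothesis $e_s$ acts on $V$ as the Clifford product $a_sb_s$, where $a_s,b_s\in U$ are singular and $(a_s,b_s)=1$. Let $P_s=\langle a_s,b_s\rangle$.

The even Clifford algebra $C^0(P_s+P_t)$ acts faithfully on $V$. If $\dim U$ is odd, this holds because $C^0(U)=\End V$. If $\dim U=2m$, then $(P_s+P_t)^\perp$ has dimension at least $2m-4>m-1$ and lies in $P_s^\perp$, so it contains a nonsingular vector. That vector identifies the two half-spin modules over $C^0(P_s+P_t)$.

Each relation of $\HH$ involves at most two generators. Hence $e_s\mapsto a_sb_s$ defines a homomorphism $\HH\to C^0(U)$, which gives the last assertion. It also makes $\bM$ act on $U$ as $SO(U)$. The element $\mu_s(z)$ multiplies $a_s$ by $z$ and $b_s$ by $z^{-1}$, and fixes $P_s^\perp$.

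An $\bM$-stable subspace containing a nonzero singular vector is all of $U$. In particular $U=\sum P_s$. If $r,s$ are not joined, then $\mu_r$ stabilizes $Ka_s$ and $Kb_s$, so $P_r=P_s$ or $P_r\perp P_s$. If $P_r=P_s$ with $r\neq s$, then $e_r\in\{e_s,1-e_s\}$ on $V$. Thus $r$ and $s$ have the same neighbours and are leaves, and we may delete one of them. This does not occur in type $H_4$. We may therefore assume that distinct generators which are not joined have orthogonal planes. Since $\dim U\ge7$, at least four generators remain.

Call an edge $\{s,t\}$ \emph{good} if, after possibly exchanging the names $a_t$ and $b_t$,
\[
(a_s,a_t)=(b_s,b_t)=0,\qquad (a_s,b_t)(b_s,a_t)\ne0 .
\]

\emph{Step 1. If $\{t,r\}$ is good or labelled $3$, and $\{s,t\}$ is another edge, then $P_s\cap P_t=0$.}
Since $P_s\perp P_r$, it suffices to show that $P_t\cap P_r^\perp=0$. This is clear for a good edge. For an edge labelled $3$, the braid relation shows that $T_tT_r$ maps $P_t$ onto $P_r$. Let $v=xa_t+yb_t\in P_r^\perp$. Then $T_tv=T_tT_rv\in P_r$, so
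\[
0=(T_tv,v)=-xy(\alpha_t+\alpha_t^{-1}).
\]
Hence $xy=0$. So $v$ is proportional to $T_tv$, and $v\in P_r\cap P_r^\perp=0$.

\emph{Step 2. An edge $\{s,t\}$ labelled $3$ or $4$ with $P_s\cap P_t=0$ is good.}
The algebra $\HH_{\{s,t\}}$ has one simple module of dimension $2$, and the others have dimension $1$. So $\langle\bT_s,\bT_t\rangle$ is reductive with derived group $SL_2$, and $\mu_s,\mu_t$ are each conjugate to a cocharacter with value $1$ on the positive root. The vector $a_s$ spans the top weight space of $\mu_s$ in $U$. It therefore generates a highest weight module $E$ for this group, say of highest weight $n$ for $SL_2$. We have $\dim E\le n+1$, and the extreme weights of $\mu_s$ on $E$ differ by $n$, as do those of $\mu_t$. Thus $n\le2$.

If $n=2$, then $E$ contains $P_s\oplus P_t$, which is too large. If $n=0$, then $a_s$ and $b_s$ are eigenvectors of $\mu_t$ outside $P_t$. Then $P_s\perp P_t$, and $e_s,e_t$ commute on $V$, which is excluded.

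So $E$ is the natural module of $SL_2$, and it is totally singular. Since $\mu_t$ is not scalar on $E$, we may suppose that $a_t\in E$. In the same way $b_s$ generates a totally singular irreducible plane. This plane differs from $E$, so it contains $b_t$. Neither $a_s$ nor $b_s$ is fixed by $\mu_t$, so the edge is good.

\emph{Step 3. The type is $H_4$.}
Otherwise all labels are $3$ or $4$, and some label is $3$. By Steps 1 and 2, an edge adjacent to a good edge, or to an edge labelled $3$, is good. Hence every edge is good. As the graph is a tree, we can name the vectors so that the $a_s$ are pairwise orthogonal. Their span is then a nonzero $\bM$-stable totally singular subspace, a contradiction.

\emph{Step 4. We have $\dim U=8$.}
The only other possibility is $\dim U=7$. Give $\tilde U=\bigoplus_sP_s$ the quadratic form pulled back from $U$. Every edge of $H_4$ is adjacent to an edge labelled $3$, so by Step 1 each $P_s\oplus P_t$ embeds in $U$. The elements $a_sb_s$ therefore satisfy the relations of $\HH$ in $C^0(\tilde U)$, and $\bM$ acts on $\tilde U$. The kernel of $\tilde U\to U$ is a trivial line.

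A highest weight vector of $\tilde U$ generates a submodule $U'$ which maps onto $U$. It is a quotient of the $7$-dimensional Weyl module \cite[II.2.13]{Ja}. Thus $\tilde U/U'$ is a trivial line, and $U'$ contains $P_s=(\mu_s(z)-1)\tilde U$ for all $s$, where $z\ne1$. This is absurd.
\end{proof}

\subsection{Isomorphisms between representations}

Let $\bG$ be the image of $[\bM,\bM]$ in $R_K^\times$. Group the essential modules into classes according to their factor. By Lemma~\ref{onefactor} this gives decompositions $R_K=\prod R_j$ and $\bG=\prod\bG_j$, with $\bG_j\subset R_j^\times$ simple.

We need one fact about $W=H_4$. Its rotation subgroup is $SL_2(5)\circ SL_2(5)$, all of whose representations are real, so $\nu=1$ for every self-dual module. There are exactly two characters of degree $8$. Both are self-dual, and they take opposite values at the longest element.

\begin{prop}\label{envelope}
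Each class is of one of the following kinds.
\begin{enumerate}
\item $\bG_j=SL(V)$. The class consists of $V$, $V^\vee$ and possibly exterior modules. We have $V\simeq V^\vee$ only if $\dim V=2$.
\item $\bG_j=Sp(V)$ with $p\ne2$ and $\dim V\ge4$, or $\bG_j=SO(V)$ with $\dim V\ge8$ even. The class is $\{V\}$.
\item $W$ has type $H_4$ and $\bG_j=\Spin_8$. The class consists of the two modules of dimension $8$.
\end{enumerate}
The third kind does occur in type $H_4$. The modules $V$ in (1) and (2) are not exterior.
\end{prop}

\begin{proof}
Lemma~\ref{spin} excludes case (c) of (W). In case (b), the class has one member unless the type is $D_4$, and Lemma~\ref{forms} excludes type $C$ when $p=2$. If a class of type $D_4$ has two members, they correspond to two end nodes, and every $\mu_s$ corresponds to the third. Lemma~\ref{spin} then gives (3). Conversely, in type $H_4$ a module of dimension $8$ is orthogonal, and the $\mu_s$ are all conjugate. So Lemma~\ref{spin} applies to it after renumbering the nodes.

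In case (a) the factor is isogenous to some $SL(U)$, and the class consists of modules $\Lambda^iU$ and is closed under duality. Suppose that some $i$ with $2\le i\le\dim U-2$ occurs. By (W), the image of $T_s$ in $PGL(U)$ lifts to a pseudo-reflection $r_s$ with eigenvalue $(-\alpha_s)^{\pm1}$. The $r_s$ satisfy the braid relations up to scalars. These scalars are $1$, since any two $r_s$ fix a common nonzero vector. Multiplying $r_s$ by $-1$ or $\alpha_s$, according to its eigenvalue, makes $U$ a reflection module in the class. The modules $\Lambda^iU$ are then exterior.

Finally, a weight of $\mu_s$ has multiplicity one only on the natural module of a factor of type $A$ or its dual. So the factor of a reflection module $U$ is $SL(U)$, and the exterior modules built from $U$ lie in its class with highest weight different from those of $U$ and $U^\vee$.
\end{proof}

\subsection{Factorization depending on the field}

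Let $V$ be an essential module which is not exterior, and let $N=\dim V$. Let $d\ge1$ be minimal with $F^dV\in\{V,V^\vee\}$. Define
\[
G(V)=\begin{cases}
SL_N(q^d)&\text{if $N=2$, or if $F^dV\simeq V\not\simeq V^\vee$,}\\
SU_N(q^d)&\text{if $F^dV\simeq V^\vee\not\simeq V$,}\\
Sp_N(q^d)&\text{if $V\simeq V^\vee$, $N>2$, $p\ne2$ and $\nu(V)=-1$,}\\
\Omega^\pm_N(q^d)&\text{in the remaining cases.}
\end{cases}
\]
The sign is $-$ exactly when $N\equiv2\pmod 4$ and $\alpha\notin\F_{q^d}$. Let $\mathcal E$ be a set of representatives of these modules under $F$ and $\vee$.

\begin{theo}\label{main}
Under {\rm(H1)} and {\rm(H2)}, the morphism $\mathcal A_W\to\HH^\times$ factors through a surjective morphism
\[
\Phi:\mathcal A_W\longrightarrow G^0\times\prod_{V\in\mathcal E}G(V),
\]
whose target embeds in $\HH^\times$. In type $H_4$, the two factors $\Omega_8^+(q)$ are to be replaced by a single factor $\Spin_8^+(q)$.
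\end{theo}

\begin{proof}[Proof of the factorization]
For a connected reductive $k$-group, the quotient of the group of rational points by the subgroup generated by $p$-elements is abelian. We apply this to the image of $\bM$ in $R_K^\times$, and get $G\subset G^0\times\bG(k)^+$. It remains to identify $\bG(k)^+$.

An orbit of $F$ of length $d$ on the factors contributes $\bG_j(q^d)^+$. A factor $SL(V)$ is split if $F^d$ fixes $V$, and unitary otherwise. Lemma~\ref{forms} distinguishes $Sp$ from $SO$.

In the orthogonal case, the eigenspaces of $\tau_s$ are complementary maximal totally singular subspaces. Choose $s$ with parameter $\alpha$. If $\alpha\in\F_{q^d}$, they are rational and the sign is $+$. Otherwise $F^d$ exchanges them. The sign is then $+$ exactly when they lie in the same family, that is, when $N/2$ is even.

In type $H_4$, the central element of $\HH_k$ attached to the longest element of $W$ acts on the two modules of dimension $8$ by $c_s^{30}$ and $-c_s^{30}$; see \cite[9.2.2]{GP}. So $F$ fixes each of them, and $\Spin_8$ is split over $k$.
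\end{proof}

\section{Surjectivity of the morphism $\Phi$}

In this section we show that $G$ contains $\bG(k)^+$. Rank two provides subgroups $1+kx$ with $x^2=0$, and Proposition~\ref{approx} shows that these are enough.

\subsection{Rank two}

If $|S|=2$, the simple modules have dimension at most $2$, so $R=\prod M_2(k_i)$. Here $k_i=k(\xi_i)$, where $\xi_i$ is the trace of $\tau_s\tau_t$ in the $i$-th factor.

\begin{prop}\label{ranktwo}
If $|S|=2$, then $G=\prod SL_2(k_i)$.
\end{prop}

\begin{proof}
Let $\rho_i$ be the $i$-th projection. The matrix $\rho_i(\tau_s)$ has trace $1$ and determinant $-c_s$. A matrix exchanging two lines has trace $0$, so the projective image of $\langle\tau_s,\tau_t\rangle$ is not dihedral. It contains an element with the same order as $-\alpha$, and this order exceeds $5$. So (D) applies.

The field $\ell$ contains $c_s$, $c_t$ and $\xi_i^2$. It also contains $(1-\xi_i)^2$, as one sees from $\tau_s\tau_t^{-1}=-c_t^{-1}\tau_s(1-\tau_t)$. Hence it contains $\xi_i$, by subtraction if $p\ne2$ and by extracting a square root if $p=2$. Thus $\rho_i(G)=SL_2(k_i)$.

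If $G$ is not the full product, (G) gives $i\ne j$ and a field isomorphism $\phi$ such that, after a conjugation, $\rho_j$ and $\phi\circ\rho_i$ agree projectively on $G$. They then agree projectively on $\tau_s$ and $\tau_t$, because $PSL_2$ has trivial centralizer in $PGL_2$. Since the traces are $1$, they agree exactly. The determinants show that $\phi$ is $k$-linear. So $\rho_j=\phi\circ\rho_i$ on $\HH_k$, which is impossible for two distinct factors.
\end{proof}

\subsection{Dickson's lemma over a finite ring}

In this subsection and the next, $k$ is any finite field with $q\ge7$ elements. We write $u(b)=1+bE_{12}$ and $l(b)=1+bE_{21}$.

\begin{lemme}\label{ring}
Let $B=k[\theta]$ be a finite $k$-algebra, with $\theta$ invertible. Then the group $\Gamma=\langle u(k),l(k\theta)\rangle$ is $SL_2(B)$, and it is perfect.
\end{lemme}

\begin{proof}
Fix $t\in k^\times$ with $t^4\neq1$, and let $\delta=\diag(t,t^{-1})$. The generators are commutators with $\delta$, so the second claim follows from the first.

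Suppose that $B$ is a field. Then $\Gamma$ is irreducible and has an elementary abelian subgroup of order $q$, so (D) applies. The field $\ell$ contains $(2+a\theta)^2$ for all $a\in k$. It therefore contains $k\theta$, and equals $B$.

Otherwise let $J$ be a minimal ideal, and let $C$ be the kernel of $SL_2(B)\to SL_2(B/J)$. By induction $\Gamma$ maps onto $SL_2(B/J)$, and also onto $SL_2(\ell)$ for each residue field $\ell$. We claim that $\Gamma\cap C$ either equals $C$ or consists of scalars.

If $J^2\ne0$, then $J$ is a field and a direct factor of $B$, and $\Gamma\cap C$ is normal in $C=SL_2(J)$. The claim follows. If $J^2=0$, then $C\simeq\mathfrak{sl}_2(\ell)$, and $\Gamma\cap C$ is an $SL_2(\ell)$-stable subgroup. Suppose it is not scalar. Taking fixed points of $u(\ell)$ modulo scalars, we find in it an element $c+bE_{12}$ with $b\ne0$. Conjugating by diagonal matrices and subtracting, we obtain $\ell E_{12}$, whose conjugates span $\mathfrak{sl}_2(\ell)$. This proves the claim.

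It remains to exclude the scalar case. Let $Z$ be the group of scalars in $C$, and replace $\Gamma$ by $\Gamma Z$. Now two elements of $\Gamma$ which are congruent modulo $J$ differ by an element of $Z$.

Suppose that $g\in SL_2(B)$ satisfies $gu(a)g^{-1}=\zeta_au(a)$ for all $a\in k$, with $\zeta_a$ scalar. Then
\[
gE_{12}g^{-1}=a^{-1}(\zeta_a-1)+\zeta_aE_{12}\qquad(a\ne0).
\]
Comparing two values of $a$ gives $\zeta_a=1$, so $g$ commutes with $E_{12}$. The same holds for $l(k\theta)$ and $E_{21}$. This has two consequences.
\begin{itemize}
\item An element of $\Gamma$ congruent to some $u(b)$ lies in $Zu(B)$. So each class modulo $J$ contains an element $b$ with $u(b)\in\Gamma$, and likewise for $l$.
\item If $g\in\Gamma$ is congruent to $\delta$, then $\delta^{-1}g$ centralizes $u(k)$ and $l(k\theta)$ modulo $Z$, so it is scalar. Hence $\delta\in\Gamma$.
\end{itemize}

Let $b$ be a unit with $u(b)\in\Gamma$. Choose $l(c)\in\Gamma$ with $bc\equiv-1$, and set $w=u(b)l(c)u(b)$. Then $w\delta w^{-1}\in Z\delta^{-1}$, so $w\delta^2w^{-1}=\delta^{-2}$. This forces the diagonal entry $1+bc$ of $w$ to vanish. Therefore
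\[
w(b)=\begin{pmatrix}0&b\\-b^{-1}&0\end{pmatrix}\in\Gamma .
\]
Conjugating $l(k\theta)$ by $w(1)$ gives $u(k\theta)\subset\Gamma$. Hence $\diag(\theta,\theta^{-1})=w(\theta)w(1)^{-1}\in\Gamma$. Conjugating $u(k+k\theta)$ by the powers of this matrix gives $u(B)\subset\Gamma$. In particular $u(J)\subset\Gamma\cap C=Z$, a contradiction.
\end{proof}

\subsection{Subgroups containing square-zero elements}

\begin{prop}\label{approx}
Let $R$ be a finite $k$-algebra with $R_K=\prod R_j$. Let $\bG=\prod\bG_j$ be a $k$-subgroup of $R_K^\times$. Assume that each $\bG_j\subset R_j^\times$ is $SL_N$, or $SO_N$ with $N\ge8$ even, or, if $p\ne2$, $Sp_N$ or $\Spin_8$. Let $\Gamma$ be a subgroup of $\bG(k)$, and put
\[
\NN=\{x\in R:\ x^2=0,\ 1+kx\subset\Gamma,\ 1+Kx\subset\bG\}.
\]
If the $K$-span of $\NN$ is stable under conjugation by $\bG$ and has a nonzero projection on every $R_j$, then $\Gamma\supset\bG(k)^+$.
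\end{prop}

\begin{proof}
We write $x_j$ for the component of $x$ in $R_j$. Two standard properties of these groups will be used.

\smallskip
(L1) \emph{A $\bG$-stable subspace containing some $x\in\NN$ with $x_j\ne0$ contains all root spaces of $\bG_j$.} Indeed $1+Kx$ lies in a maximal unipotent subgroup, so $x$ is a sum of root vectors. The subspace thus contains one root space of $\bG_j$. The Weyl group gives the others, together with the commutator formula in type $C$, where $p\neq2$.

\smallskip
(L2) \emph{$\Lie\bG_j$ has an invariant bilinear form which pairs opposite root spaces nontrivially.} Take the trace form of the natural module, or, for $SO(V)$, the form induced on $\Lambda^2V=\Lie SO(V)$. By invariance under a maximal torus, it vanishes on the Lie algebra of a maximal unipotent subgroup.

\medskip
\emph{Step 1. A quadratic form on $R_K$ which vanishes on a $\Gamma$-conjugacy class vanishes on the $\bG$-conjugacy class containing it.}

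Let $\bG'$ be the closed connected subgroup generated by the groups $1+Kx$, $x\in\NN$. By (L1), $\Lie\bG'$ contains all root spaces for all maximal tori. So all orbits of $\bG'$ on the flag variety of $\bG$ are open, and $\bG'$ is transitive on it. The stabilizer in $\bG'$ of a point $\mathbf B$ is then parabolic in $\bG'$, and so contains a connected unipotent subgroup of dimension at least $\dim\bG/\mathbf B$. Thus $\bG'$ contains the unipotent radical of every Borel subgroup $\mathbf B$, and $\bG'=\bG$.

For $x\in\NN$, conjugation by $1+ax$ on $R_K\otimes R_K$ is polynomial in $a$ of degree at most $4<q$. Hence every $\Gamma$-stable subspace is $\bG$-stable. We apply this to the span of the tensors $y\otimes y$, with $y$ in the given class.

\medskip
\emph{Step 2. Pairs of elements of $\NN$.}

Let $x,y\in\NN$. The element $\omega=xy+yx$ commutes with $x$ and $y$. Let $\varepsilon$ be its idempotent power, and suppose $\varepsilon\ne0$. Put $\theta=\varepsilon\omega$ and $B=k[\theta]$, a ring with identity $\varepsilon$ in which $\theta$ is invertible. Then $\varepsilon x$ and $\theta^{-1}y$ are the matrix units $E_{12}$ and $E_{21}$ of a copy of $M_2(B)$. The elements $(1-\varepsilon)x$ and $(1-\varepsilon)y$ generate a nilpotent algebra.

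So $\langle1+kx,1+ky\rangle$ induces a $p$-group on the part $1-\varepsilon$. By Lemma~\ref{ring} it induces the perfect group $SL_2(B)$ on the part $\varepsilon$. A term of its derived series is therefore $SL_2(B)$, acting trivially on the part $1-\varepsilon$. The same argument applies over each finite extension of $k$. We conclude that
\begin{equation}\label{pair}
SL_2(B)\subset\Gamma,\qquad Bx\subset\NN,\qquad By\subset\NN .
\end{equation}

\medskip
\emph{Step 3. Elements of minimal rank.}

Fix a factor, say $\bG_1$, and let $\kappa$ be the form of (L2) applied to first components. Choose $x\in\NN$ with $x_1\ne0$ and with $\dim xR$ minimal. Call $y$ \emph{opposite} if it is $\Gamma$-conjugate to $x$ and $\kappa(x,y)\neq0$. We claim that
\begin{equation}\label{span}
\text{the $K$-span of the opposite elements contains the $\bG$-class of $x$.}
\end{equation}
Let $f$ be a linear form vanishing on the opposite elements. By Step 1, $f(y)\kappa(x,y)$ vanishes on the $\bG$-class of $x$. This class is an irreducible variety, and $\kappa(x,\cdot)$ is not identically zero on it, by (L1) and (L2). So $f$ vanishes on it, which proves \eqref{span}.

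Let $y$ be opposite, and keep the notation of Step 2. If $\varepsilon_1=0$, then $1+Kx_1$ and $1+Ky_1$ generate a connected unipotent group, and $\kappa(x,y)=0$. So $\varepsilon_1\ne0$, and $\varepsilon x$ and $\varepsilon y$ have nonzero first components. They lie in $\NN$ by \eqref{pair}, and $\varepsilon xR\subset xR$. By minimality $\varepsilon x=x$, and in the same way $\varepsilon y=y$.

We obtain orthogonal idempotents $e_y=\theta^{-1}xy$ and $f_y=\theta^{-1}yx$. By \eqref{pair},
\[
h_y(t)=te_y+t^{-1}f_y+1-\varepsilon
\]
is a cocharacter of $\bG$ with $h_y(k^\times)\subset\Gamma$, and $\Gamma$ contains $w_y=y-\theta^{-1}x+1-\varepsilon$. Note that $e_yR=xR$, and that $(1-f_y)R$ is the right annihilator of $x$. These two right ideals do not depend on $y$.

\medskip
\emph{Step 4. The group $\Gamma$ contains two opposite unipotent radicals.}

Fix one opposite element, and denote its data by $e,f,h,w$. Conjugation by $h$ gives a grading $R=\bigoplus_{n=-2}^2R^{(n)}$. With $e_0=1-e-f$, we have
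\[
R^{(2)}=eRf,\qquad R^{(1)}=eRe_0+e_0Rf,\qquad R^{(-2)}=fRe .
\]
Let $\bQ^\pm$ be the unipotent radicals of the opposite parabolic subgroups of $\bG$ defined by $h$. Put
\[
Q^\pm=\Gamma\cap(1+R^{(\pm1)}+R^{(\pm2)})=\Gamma\cap\bQ^\pm .
\]
Let $\mathfrak q_1$ be the set of components of degree $-1$ of the elements of $Q^-$, and let $\mathfrak q_2=\{z\in R^{(-2)}:1+z\in\Gamma\}$. These are additive groups stable under $h(k^\times)$. They are therefore $k$-subspaces, since every element of $k$ is a sum of squares. Moreover $|Q^-|=|\mathfrak q_1|\,|\mathfrak q_2|$.

Let $y$ be any opposite element, and let $t$ generate $k^\times$. By left multiplication, both $h(t)$ and $h_y(t)$ act as $t,1,t^{-1}$ on the quotients of the flag $eR\subset(1-f)R\subset R$. Hence $h_y(t)h(t)^{-1}\in Q^+$. As $h(t)$ centralizes no element of $Q^+$ other than $1$, the map $u\mapsto uh(t)u^{-1}h(t)^{-1}$ is injective on $Q^+$, hence bijective. So $h_y(t)=uh(t)u^{-1}$ for some $u=1+u^{(1)}+u^{(2)}\in Q^+$.

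It follows that $e_y=ueu^{-1}$ and $f_y=ufu^{-1}$. Thus $z=u^{-1}yu$ lies in $fRe$, and so in $\mathfrak q_2$. The negative components of $y=uzu^{-1}$ are
\[
y^{(-2)}=z,\qquad y^{(-1)}=u^{(1)}z-zu^{(1)} .
\]
The element $w'=u^{-1}w_yu$ of $\Gamma$ has the form $e_0+z-x'$ with $x'\in eRf$, and its inverse is $e_0-z+x'$. It reverses the grading, and multiplying out gives
\[
w'u^{(1)}w'^{-1}=zu^{(1)}-u^{(1)}z=-y^{(-1)} .
\]
Since $w'uw'^{-1}\in Q^-$, we get $y^{(-1)}\in\mathfrak q_1$.

So the negative part of every opposite element lies in $\mathfrak q_1\oplus\mathfrak q_2$. The cocharacter $h$ is trivial in each $R_j$ with $x_j=0$. By \eqref{span} and (L1), the span of the opposite elements therefore contains $\Lie\bQ^-$. Hence $\dim\mathfrak q_1+\dim\mathfrak q_2\ge\dim\bQ^-$, and
\[
|Q^-|\ge q^{\dim\bQ^-}=|\bQ^-(k)| .
\]
Thus $\bQ^-(k)\subset\Gamma$. Conjugating by $w$ gives $\bQ^+(k)\subset\Gamma$.

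The group $\bQ^+$ contains $1+x$, which has a nontrivial component in $\bG_1$. By (BT), $\Gamma$ contains $\mathbf L(k)^+$, where $\mathbf L$ is the $k$-simple factor containing $\bG_1$. As $\bG_1$ was arbitrary, the proof is complete.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}\label{end}

Let $\Gamma$ be the kernel of $G\to G^0$, viewed as a subgroup of $\bG(k)^+\subset R^\times$. Proposition~\ref{envelope} shows that $\bG$ has the form required in Proposition~\ref{approx}. We check the two conditions on $\NN$.

The set $\NN$ is stable under conjugation by each $\tau_s$. This conjugation has the three distinct eigenvalues $1$, $-\alpha_s$, $-\alpha_s^{-1}$, and its eigenspaces are the weight spaces of $\mu_s$. So the span of $\NN$ is stable under each $\bT_s$, hence under $\bG$.

The edge $I$ carries all the parameters, so $\HH_I$ has the same field $k$. Let $x=E_{12}$ in a factor $M_2(k_i)$ of $\HH_{I,k}$. Its image in $\HH_k^0$ is zero. Proposition~\ref{ranktwo} gives $1+kx\subset\Gamma$, and Proposition~\ref{envelope} applied to $W_I$ gives $1+Kx\subset\bG$. So $x\in\NN$. The restriction of any essential module to $\HH_I$ has a constituent of dimension $2$. Hence for each $j$ some such $x$ has $x_j\ne0$.

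Proposition~\ref{approx} now gives $\Gamma=\bG(k)^+$. Therefore $G=G^0\times\bG(k)^+$. \qed

\section{The result in each type}

To write the factors of Theorem~\ref{main} explicitly, one needs only the action of $F$ on the characters of $W$. Note that $\alpha_s^q$ equals $\alpha_s$ if $\alpha_s\in k$, and $\alpha_s^{-1}$ otherwise.

\subsection{Types $I_2(m)$, $B_n$ and $F_4$}

In type $I_2(m)$, the fields of Proposition~\ref{ranktwo} are generated over $k$ by the numbers
\[
\frac{\sqrt{\alpha\beta}\,(\zeta+\zeta^{-1})}{(\alpha-1)(\beta-1)},\qquad \zeta^m=1,\quad\zeta\ne\pm1,
\]
taken up to conjugacy over $k$ \cite[8.3.1]{GP}. For $m$ odd, read $\beta=\sqrt{\alpha\beta}=\alpha$.

In type $B_n$, the simple modules are labelled by double partitions, with $(\lambda_1,\lambda_2)^\vee=(\lambda_2',\lambda_1')$. The essential ones have no empty component. The exterior ones are $([r],[1^{n-r}])$ and $([1^{n-r}],[r])$ for $2\le r\le n-2$. The modules are separated by the eigenvalues of the elements $\tau_{i-1}\cdots\tau_1\tau_0\tau_1\cdots\tau_{i-1}$; see \cite{AK}. These eigenvalues are
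\[
c_1^{i-1}\alpha^m\frac{\beta}{\beta-1}\qquad\text{or}\qquad c_1^{i-1}\alpha^m\frac1{1-\beta},
\]
according as $i$ lies in the first or the second tableau, where $m$ is the content of its box. So $F$ transposes both partitions if $\alpha\notin k$, and exchanges them if $\beta\notin k$. Doing the same for $G^0$ accounts for the six configurations of fields in \cite{E2}.

In other words, $F$ multiplies $\chi$ by the linear character which is $-1$ on exactly those $s$ with $\alpha_s\notin k$. The same rule holds in type $F_4$, whose characters are determined by their restrictions to the two parabolic subgroups of type $B_3$.

\subsection{Types $A_n$, $D_n$, $E_n$ and $H_n$}

The generic character values are polynomials in a square root $v$ of the parameter, with coefficients in $\mathbb Z$, or in $\mathbb Z[\frac{1+\sqrt5}2]$ in type $H$. The substitution $v\mapsto v^{-1}$ corresponds to $\vee$ \cite[\S\S9.3--9.4]{GP}. Hence $F$ is the product of those of the following involutions whose condition holds:
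\begin{itemize}
\item the duality $\vee$, if $\alpha\notin k$;
\item the conjugation $\sqrt5\mapsto-\sqrt5$, in type $H$, if $\sqrt5\notin k$;
\item the substitution $v\mapsto-v$, if $\sqrt\alpha+\sqrt\alpha^{\,-1}\notin k$.
\end{itemize}
The last one moves only the characters of degree $512$ in type $E_7$, of degree $4096$ in type $E_8$, of degree $4$ in type $H_3$, and the non-self-dual ones of degree $16$ in type $H_4$.

In particular $d=1$ throughout types $A$, $D$ and $E_6$. There the non-self-dual factors are $SL_N(q)$ if $\alpha\in k$, and $SU_N(q)$ otherwise. In type $H_4$, the module of dimension $48$ is the only one of its dimension, and $\nu=1$. Its factor is therefore $\Omega_{48}^+(q)$. This settles the case left as a conjecture in \cite{E2}, the field being $k=\F_p(\alpha+\alpha^{-1})$.

\subsection{Parameters of order $10$}

\begin{prop}\label{ten}
Let $W$ have type $D_4$ or $E_6$, assume {\rm(H1)}, and let $\alpha$ have order $10$. Then Theorem~\ref{main} holds, except that the module of dimension $2$ in type $D_4$ contributes $SL_2(5)$.
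\end{prop}

\begin{proof}
Here $q\ge9$, and Section 3 still applies. Let $J$ be a subdiagram of type $A_3$. The image of $\mathcal A_{W_J}$ lies in $SL_2(k)\times L$, where $L$ is $SL_3(q)$ or $SU_3(q)$. The elements $-T_s$ have order $5$, and the braid group on three strands modulo fifth powers of the generators is $C_5\times SL_2(5)$ \cite{Co}. So the first projection is $SL_2(5)$.

In one of the modules of dimension $3$, the $-T_s$ are pseudo-reflections of order $5$. The group they generate is primitive, because the relation $T_s^2=(\alpha-1)T_s+\alpha$ prevents $T_s$ from moving a block. By Wagner's theorem \cite{Wa}, a finite primitive subgroup of $GL_3(K)$ generated by such elements lies, up to conjugacy, between $SL_3(r)$ and $GL_3(r)$ or between $SU_3(r)$ and $GU_3(r)$. The determinant $-\alpha$ shows that $k\subset\F_r$. Comparing orders, we see that the second projection is $L$.

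The groups $L$ and $SL_2(5)$ have no nontrivial common quotient, so the image contains $1\times L$. The long root subgroups of $L$ have the form $1+kx$ with $x^2=0$.

If a simple module is killed by all these $x$, then the two end generators of each $J$ are equal on it. It therefore has dimension $1$, or it is the module of dimension $2$ in type $D_4$. We move that module from $R$ to $\HH^0$. The argument of Subsection~\ref{end} then applies with these elements $x$.
\end{proof}

\appendix
\section{Corrections to the statements of \cite{E2}}

Theorem~\ref{main} differs from the printed statements on the following points.
\begin{enumerate}
\item Exterior modules give no factor of their own. They are listed as independent factors in types $E$, $F_4$ and $H_4$. For instance, in type $E_6$ the modules $15_p$ and $20_s$ are $\Lambda^2$ and $\Lambda^3$ of $6_p$, up to linear characters. Their images are quotients of $SL_6$ or $SU_6$.
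\item For $p=2$, the self-dual factors of dimension greater than $2$ are orthogonal and not symplectic, by Lemma~\ref{forms}.
\item An orthogonal factor has type $-$ when $N\equiv2\pmod4$ and $\alpha$ is not in its field of definition. An example is the module of dimension $10$ in type $H_4$ when $\alpha\notin k$.
\item Some fields of definition and forms in the exceptional types must be replaced by those of Section 5. For instance, in type $H_4$ with $\sqrt5\notin k$, a self-dual module with irrational character gives a group over $\F_{q^2}$.
\item In type $F_4$, the two groups $SL_2$ in $G^0$ form a direct product. Only their action on the tensor product of their natural modules is a central product.
\item In type $D_4$ with $\alpha$ of order $10$, the factor of dimension $2$ is $SL_2(5)$.
\end{enumerate}

\end{document}
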